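\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Exact crossover of magnetoconductance autocorrelation\\
for a chaotic quantum dot with any number of channels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The conductance autocorrelation function of a chaotic quantum dot with ideal leads is determined for any number $M$ of channels. The two magnetic fluxes and the two energies are arbitrary, so that the complete crossover from orthogonal to unitary symmetry is covered. All coefficients of the $1/M$ expansion are generated by an explicit finite recursion. For the Lorentzian random matrix ensemble we prove that the Borel transform of this expansion is an entire function and that the Borel sum is the exact correlation function for every $M\ge 2$. The same holds for all higher correlation functions. The first correction to the known large-$M$ result is obtained in closed form.
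\end{abstract}

\maketitle

Ballistic cavities in semiconductor heterostructures \cite{marcus,keller,chang} show reproducible conductance fluctuations when the magnetic field or a gate voltage is varied. Their point contacts usually carry only a few modes, and weak fields break time reversal invariance only partly. To describe such measurements one needs the autocorrelation function $C=\langle\delta g_1\,\delta g_2\rangle$ of the conductances at two values of field and energy. It is needed for a small total number $M$ of channels and throughout the crossover from orthogonal to unitary symmetry.

For $M\gg1$ this function is well understood. Semiclassical theory \cite{bluemel,jalabert} gives a Lorentzian in the energy and a squared Lorentzian in the field. Efetov \cite{efetov} treated the unitary class with the supersymmetric $\sigma$-model, and Frahm \cite{frahm} extended the calculation to the complete crossover. He obtained the leading order in $x=1/(M+1)$ and showed that it depends on the form of the symmetry breaking matrix. Further orders have since been found for the variance in the crossover and for energy correlations in the pure symmetry classes \cite{mueller,saito,novaes}.

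Less is known at finite $M$. The average conductance in the crossover has been calculated exactly \cite{pluhar}, and the distribution of single $S$-matrix elements has been studied recently \cite{gluth}. Brownian motion ensembles of $S$-matrices can be solved for all $M$ \cite{pichard,rau,kumar}, but they do not reproduce the field correlations of a Hamiltonian model in the crossover \cite{frahm}. The difficulty is that $C$ is a four-point function. Even in the unitary class, the $\sigma$-model treatments of Refs.~\cite{gossiaux,pluhar2} reach only asymptotic expansions in the field difference.

In this letter we determine $C$ for all channel numbers, all fluxes and energies, and all the types of symmetry breaking considered in Ref.~\cite{frahm}. The result, Eq.~(\ref{result}), is a single integral over an everywhere convergent power series. It states that the $1/M$ expansion, once Borel summed, is exact down to single-mode contacts. We first derive a recursion for the expansion coefficients. We then show that the exact correlation function is a Laplace transform in $M$, and finally that the two fit together in the limit of large matrices.

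We use the Hamiltonian of Ref.~\cite{frahm},
\begin{equation}
H_\alpha=H^{(1)}+\alpha\,(\kappa H^{(2)}+iA).
\end{equation}
Here $H^{(2)}$ and $A$ are independent real Gaussian matrices, symmetric and antisymmetric respectively, whose off-diagonal elements have variance $1/N$. The parameter $\alpha$ is proportional to the flux, and $\kappa$ selects the type of symmetry breaking. For the real symmetric $N\times N$ matrix $H^{(1)}$ we take the Lorentzian weight $\det(1+H^2)^{-(N+1)/2}$, with level spacing $\Delta_0=\pi/N$ at $E=0$. Brouwer \cite{brouwer} showed that this ensemble has the eigenvector distribution of the Gaussian orthogonal ensemble and, for $N\to\infty$, the same level correlations. We rely on this standard equivalence only when comparing with Gaussian models. The statements proved below refer to the Lorentzian weight.

Two leads with $N_1$ and $N_2$ channels are ideally coupled to the first $M=N_1+N_2$ basis states. Let $\Pi$ project on these states, $\Pi_1$ on those of lead 1, and $\Theta=1-\Pi$ on the $n=N-M$ internal states. As in the stub model \cite{stub}, flux and energy act on the internal states, through $h=\Theta[\alpha(\kappa H^{(2)}+iA)-E]\Theta$. The scattering matrix and the conductance are
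\begin{equation}
S=1-2\Pi\,(\Pi+iH^{(1)}+ih)^{-1}\Pi,\qquad g=N_1-R,\qquad R=\Tr rr^\dagger,
\end{equation}
with $r=\Pi_1S\Pi_1$. The matrix $U=(1-iH^{(1)})(1+iH^{(1)})^{-1}$ belongs to the circular orthogonal ensemble COE$(N)$ \cite{brouwer}. Substituting it gives
\begin{equation}
\label{stubS}
S=-\Pi\,U(1-VU)^{-1}\Pi,\qquad V=\Theta+v,\qquad v=-2ih(1+ih)^{-1}.
\end{equation}

We consider $q$ points $(\alpha_p,E_p)$ and let $N\to\infty$ with
\[
b_p=\sqrt{2N}\,\alpha_p,\qquad \omega_p=2\pi E_p/\Delta_0
\]
fixed. The variables of Ref.~\cite{frahm} are $\varphi=2b\sqrt x$ and $\eps=\omega x$. From $v=-2ih-2h^2+\cdots$ one finds, in probability,
\begin{gather}
\Tr v_p\to i\omega_p-(\kappa^2+1)b_p^2,\nonumber\\
\label{traces}
\Tr v_pv_{p'}\to-2(\kappa^2+1)b_pb_{p'},\qquad
\Tr v_pv_{p'}^T\to-2(\kappa^2-1)b_pb_{p'}.
\end{gather}
Replacing one $v$ by $v^\dagger$ conjugates the first limit and reverses the sign of the other two. Since $\|v_p\|\to0$ while $\Tr v_pv_p^\dagger$ stays bounded, all traces of three or more factors tend to zero. No other property of $h$ will be used. As $R$ is bounded, we may therefore treat the $v_p$ as given and average over $U$ alone.

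We begin with the recursion. The COE is invariant under $\delta U=XU+UX^T$ for antihermitian $X$. By linearity, the average of such a variation vanishes for every complex $X$, if $U^\dagger$ is varied as $U^{-1}$. For $G_p=(U^{-1}-V_p)^{-1}$ we have
\begin{align}
\delta G_p&=(1+G_pV_p)XG_p+G_pX^T(1+V_pG_p),\nonumber\\
\label{variation}
\delta G_p^\dagger&=-G_p^\dagger X(1+V_p^\dagger G_p^\dagger)-(1+G_p^\dagger V_p^\dagger)X^TG_p^\dagger ,
\end{align}
and unitarity of $U$ gives
\begin{equation}
\label{ward}
G_{p'}^\dagger(1-V_{p'}^\dagger V_p)G_p=1+G_{p'}^\dagger V_{p'}^\dagger+V_pG_p .
\end{equation}
Let $G$ be the symmetric matrix obtained for $V=\Theta$, and $\bar G$ its complex conjugate. The transpose of (\ref{ward}) then reads $G\Pi\bar G=1+G\Theta+\Theta\bar G$.

Choose $X=e_\mu e_i^T$, where $e_i$ are the basis vectors and $\mu$ is a channel. Then
\[
\delta G_{ll'}=\delta_{\mu l'}G_{il}+(l\leftrightarrow l'),\qquad
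\delta\bar G_{ll'}=-\bar G_{\mu l'}(1+\Theta\bar G)_{il}+(l\leftrightarrow l').
\]
We apply this variation to $G_{\mu i'}Y$, where $Y$ is a monomial in the elements of $G$ and $\bar G$, and sum over $\mu$. The result is $M\langle G_{ii'}Y\rangle=\langle{\cal T}(G_{ii'}Y)\rangle$, with
\begin{align}
{\cal T}(G_{ii'}Y)={}&-\pi_{i'}G_{ii'}Y-\sum_{G_{ll'}\in Y}\pi_{l'}\,G_{i'l'}G_{il}\,\frac{Y}{G_{ll'}}\nonumber\\
\label{T}
&+\sum_{\bar G_{ll'}\in Y}\bigl(\delta_{i'l'}+\theta_{l'}G_{i'l'}+\theta_{i'}\bar G_{i'l'}\bigr)\bigl(\delta_{il}+\theta_i\bar G_{il}\bigr)\frac{Y}{\bar G_{ll'}} .
\end{align}
Here $\pi_i=\Pi_{ii}$ and $\theta_i=\Theta_{ii}$. The sums run over all factors of $Y$ and over both orders of the two indices of each factor. This rule is an analogue for $G$ of the orthogonality relations of Weingarten calculus \cite{collins}.

The averages exist if $M$ is large compared with $n$ and the degree. Indeed, $D=\Theta U\Theta$ has a density proportional to $\det(1-DD^\dagger)^{(M-n-1)/2}$ \cite{friedman}, and $\|G\|\le1+(1-\|D\|)^{-1}$. The integration by parts is justified by putting $V=t\Theta$ and letting $t\uparrow1$ under dominated convergence.

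We regard monomials as ordered products, apply (\ref{T}) to the first unbarred factor, and set ${\cal T}=0$ if there is none. A nonconstant monomial in $\bar G$ alone has zero average, by invariance under $U\to e^{i\phi}U$. Hence $\langle Y\rangle=[Y]_0+M^{-1}\langle{\cal T}Y\rangle$ for every polynomial $Y$, where $[Y]_0$ is its constant term. If no index of lead 2 occurs in $Y$, the operator ${\cal T}$ does not involve $N_2$. It also does not raise the degree. For large $N_2$ we can therefore iterate:
\begin{equation}
\label{iterate}
\langle Y\rangle=\sum_{j\ge0}M^{-j}\,[{\cal T}^jY]_0 .
\end{equation}
In particular, the coefficients do not depend on the ordering convention.

Expanding (\ref{stubS}) in $v$ gives the formal series
\begin{equation}
\label{Rseries}
R_p=\sum_{k,k'\ge0}\Tr\bigl[\Pi_1G(v_pG)^k\,\Pi_1\bar G(v_p^\dagger\bar G)^{k'}\bigr].
\end{equation}
Let $Y_k$ be the part of $R_1\cdots R_q$ that has degree $k$ in the matrices $v_p,v_p^\dagger$, and define
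\begin{equation}
\label{coeff}
a_{jk}=[{\cal T}^jY_k]_0,\qquad a_j=\sum_k a_{jk}.
\end{equation}
The polynomial $Y_k$ has degree $k+2q$ in $G,\bar G$, and ${\cal T}$ removes at most two factors. The last sum thus stops at $k=2j-2q$.

The rule (\ref{T}) only reconnects indices. Each $a_{jk}$ is therefore a polynomial in $N_1$ and in traces of products of the $v_p$, $v_p^\dagger$ and their transposes, {\em with coefficients independent of $n$}. For $n\to\infty$ the traces take the values (\ref{traces}). There are at most $2^{k+2q}$ products of traces in $Y_k$, and each step turns one product into at most $12(k+2q)$. Consequently
\begin{equation}
\label{crude}
|a_{jk}|\le K^{k+1}\,[12(k+2q)]^j .
\end{equation}
Here and below $K$ stands for constants independent of $n$, $j$ and $k$.

The averages $\langle Y_k\rangle$ cannot simply be summed at small $M$, because the moments of $G$ have poles. For an internal state, for example, (\ref{T}) gives $\langle|G_{ii}|^2\rangle=2/(M-2)$. We need a representation that is valid for all $M$. To find it we keep $N_1$, $n$ and the $v_p$ fixed and treat $N_2$ as a free integer.

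We use a theorem of Faraut and Kor\'anyi \cite{faraut}, which also underlies the COE moment formula of Ref.~\cite{matsumoto}. The polynomials in the elements of a complex symmetric $d\times d$ matrix $u$ split, under unitary congruence, into irreducible spaces. These are labelled by partitions $\lambda$ with at most $d$ rows. The space $\lambda$ has degree $|\lambda|$ and is generated by a product of leading principal minors. Different spaces are orthogonal in COE$(d)$, and a polynomial $f$ in the space $\lambda$ satisfies
\begin{equation}
\label{FK}
\langle|f|^2\rangle_{{\rm COE}(d)}=\|f\|_{\rm Fock}^2\prod_{(i,l)\in\lambda}\frac{2}{d+2l-i}.
\end{equation}
The product runs over the boxes of $\lambda$, with row $i$ and column $l$, and $\|\cdot\|_{\rm Fock}$ is the norm for a Gaussian weight. If $u$ is a corner of a larger matrix, both the label $\lambda$ and the Fock norm of $f$ are unchanged.

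Now let $u$ be the block of $U$ that remains when lead 2 is deleted, so that $d=N_1+n$ and $N=d+N_2$. The matrices $r_p=-\Pi_1u(1-V_pu)^{-1}\Pi_1$ depend only on $u$. They are holomorphic contractions for $\|u\|<1$ and are unitary for almost every unitary $u$. Put $f=r_1\otimes\cdots\otimes r_q$, so that $|f|^2=R_1\cdots R_q$, and decompose its Taylor series in $u$ as $f=\sum_\lambda f_\lambda$. We apply (\ref{FK}) in the dimensions $N$ and $d$ to $f(tu)$ and let $t\uparrow1$. With $\|\cdot\|$ the norm in COE$(d)$, this gives
\begin{equation}
\label{lambda}
\langle R_1\cdots R_q\rangle=\sum_\lambda\|f_\lambda\|^2\prod_{(i,l)\in\lambda}\frac{d+2l-i}{d+2l-i+N_2},
\qquad \sum_\lambda\|f_\lambda\|^2=N_1^q .
\end{equation}

Each factor in (\ref{lambda}) is the Laplace transform of an exponential waiting time of rate $d+2l-i$. Let $w_\lambda(s)$ be the probability that the sum of these independent times, one for each box, is at most $s$. Then for all $N_2\ge1$
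\begin{equation}
\label{laplace}
\langle R_1\cdots R_q\rangle=N_2\int_0^\infty ds\,e^{-N_2s}F(s),\qquad
F(s)=\sum_\lambda w_\lambda(s)\,\|f_\lambda\|^2 .
\end{equation}
The function $F$ is independent of $N_2$ and increases from $0$ to $N_1^q$.

The advantage of $F(s)$ is that it is analytic in $v$. Number the boxes of $\lambda$ row by row. The $m$-th rate is then less than $d+2m$. The rates $d+2m$ define a linear birth process, whose number $Z$ of births up to time $s$ has the negative binomial generating function
\[
\langle y^Z\rangle=\bigl[1-(y-1)(e^{2s}-1)\bigr]^{-d/2-1}.
\]
We have $w_\lambda(s)\le{\rm Prob}(Z\ge|\lambda|)$, and Markov's inequality with $y=t^{-2}=1+\frac12e^{-2s}$ yields
\begin{equation}
w_\lambda(s)\le2^{d/2+1}\,t^{2|\lambda|}.
\end{equation}
Thus $F(s)$ is at most $2^{d/2+1}\|f(t\,\cdot)\|^2$.

Put $\eta=(1-t)/2$, and allow arbitrary complex $v_p$ with $\|v_p\|\le\eta$. Then $\|tV_pu\|\le1-\eta$, so that $\|r_p(tu)\|\le1/\eta$. By the Cauchy--Schwarz inequality, $F(s)$ extends to a holomorphic function of $2q$ independent matrices $v_p,v_p^\dagger$ of norm less than $\eta$, and
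\begin{equation}
\label{holo}
|F(s)|\le2^{n/2}B,\qquad B=2^{N_1/2+1}(N_1/\eta^2)^q .
\end{equation}
The same bound holds at all smaller values of $s$.

Let $F_k$ be the part of $F$ of degree $k$ in these matrices. For large $N_2$ the Taylor coefficients of $f$ in $v$ are square integrable, and the argument leading to (\ref{laplace}) applies to them as well. It gives $N_2\int_0^\infty ds\,e^{-N_2s}F_k(s)=\langle Y_k\rangle$, which is known from (\ref{iterate}). A continuous function is determined by its Laplace transform at all large integers. Therefore
\begin{equation}
\label{Fk}
F_k(s)=\int_0^s ds'\,e^{-N_1s'}\sum_{j\ge1}a_{jk}\frac{s'^{\,j-1}}{(j-1)!}.
\end{equation}

The factor $2^{n/2}$ in (\ref{holo}) seems to forbid the limit $n\to\infty$. It can be removed because the coefficients in (\ref{Fk}) do not depend on $n$. A $k$-th derivative of $F(s)$ at $v=0$, with respect to elements of $k$ specified matrices, has the form $\sum_\sigma\xi_\sigma\delta_\sigma$. Here $\sigma$ runs over the pairings of the $2k$ indices, $\delta_\sigma$ is the corresponding product of Kronecker symbols, and $\xi_\sigma$ is independent of $n$. We may thus evaluate $\xi_\sigma$ at $n=k$.

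To isolate $\xi_\sigma$, give a different index value to each of the $k$ pairs of $\sigma$, and let the $k$ selected matrix elements be $z_1,\dots,z_k$. Every index value occurs exactly twice. All row and column sums of moduli, and hence the norms of the matrices, are then at most $2\max|z_m|$. Cauchy's inequality and (\ref{holo}) give
\begin{equation}
|\xi_\sigma|\le2^{k/2}B\,(2/\eta)^k\le B\,(3/\eta)^k .
\end{equation}

Now return to arbitrary $n$. Suppose that $\|v_p\|\le\zeta$, $|\Tr v_p|\le L$ and $\Tr v_pv_p^\dagger\le L^2$. A trace of $l$ factors is bounded by $\tau_1=L$ for $l=1$ and by $\tau_l=L^2\zeta^{l-2}$ for $l\ge2$. There are $2^{l-1}(l-1)!$ pairings that join $l$ factors into a single trace, and $2q$ choices for each factor. Summing over all pairings with the exponential formula, we obtain for $z>0$
\begin{equation}
\label{majorant}
\sum_k|F_k(s)|\,z^k\le B\exp\Biggl[\sum_{l\ge1}\frac{\tau_l}{2l}\Bigl(\frac{12qz}{\eta}\Bigr)^l\Biggr].
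\end{equation}

For $n\to\infty$ we have $\zeta\to0$ with $L$ bounded. The choice $z=2$ shows that $|F_k(s)|\le K2^{-k}$ for all large $n$. Hence $F(s)=\sum_kF_k(s)$ converges term by term, for each $s$. Since $0\le F\le N_1^q$, the limit may also be taken under the integral in (\ref{laplace}). From now on $F$, $F_k$ and $a_j$ denote the limiting quantities. Only $l=1,2$ survive in (\ref{majorant}), and the choice $z=\sqrt k$ gives
\begin{equation}
\label{fast}
|F_k(s)|\le K^{k+1}k^{-k/2}
\end{equation}
on every bounded interval of $s\ge0$.

It remains to expand $F$ in powers of $s$. By (\ref{crude}) and (\ref{Fk}), each $F_k$ is entire and is bounded by $K^{k+1}$ on any given disk $|s|\le2s_1$, with $s_1\ge1$. On $[0,1]$ it obeys the much stronger bound (\ref{fast}). We apply the two-constants theorem \cite{ransford} to the disk slit along $[0,1]$. It yields $|F_k(s)|\le K^{k+1}k^{-\chi k/2}$ for $|s|\le s_1$, where $\chi>0$ is a lower bound for the harmonic measure of the slit. Thus $\sum_kF_k$ converges uniformly on every disk. Its sum $F$ is entire, and its Taylor coefficients are obtained by summing (\ref{Fk}) over $k$.

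We put $\rho=e^{N_1s}F'$ and integrate (\ref{laplace}) by parts. This proves the following statement. For all $N_1,N_2\ge1$, all $q\ge1$, and all real $b_p$, $\omega_p$ and $\kappa$,
\begin{equation}
\label{moments}
\lim_{N\to\infty}\Bigl\langle\prod_{p=1}^q(N_1-g_p)\Bigr\rangle=\int_0^\infty ds\,e^{-Ms}\rho(s),\qquad
\rho(s)=\sum_{j\ge q}a_j\frac{s^{j-1}}{(j-1)!},
\end{equation}
where the $a_j$ are given by (\ref{traces}), (\ref{T}), (\ref{Rseries}) and (\ref{coeff}). The series converges for all complex $s$. Moreover $\rho(s)\ge0$ for $s\ge0$, and $\int_0^\infty ds\,e^{-N_1s}\rho(s)\le N_1^q$.

Let $a_j^{(1)}$, $a_j^{(2)}$ and $a_j^{(12)}$ be the coefficients of $R_1$, $R_2$ and $R_1R_2$. The convolution theorem gives the autocorrelation function
\begin{equation}
\label{result}
C=\int_0^\infty ds\,e^{-Ms}\sum_{j\ge2}c_j\frac{s^{j-1}}{(j-1)!},\qquad
c_j=a_j^{(12)}-\sum_{i=1}^{j-1}a_i^{(1)}a_{j-i}^{(2)} .
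\end{equation}
This is exact for every $M\ge2$ and in the complete crossover. By Watson's lemma, $\sum_jc_jM^{-j}$ is the asymptotic expansion of $C$ at fixed $N_1$, $b_p$ and $\omega_p$, so that (\ref{result}) is its Borel sum.

The representation comes with error bounds. The integrand of (\ref{result}) is $e^{-N_2s}$ times the difference of two positive functions, each with integral at most $N_1^2$. Cutting the integral at $s_0$ therefore changes $C$ by at most $N_1^2e^{-N_2s_0}$. The terms of high degree $k$ in the remaining integral are controlled by (\ref{majorant}). We have not found a closed form for $\rho$ at general parameters, and the number of terms in $a_j$ grows rapidly with $j$.

Two further consequences follow. Since conductances are bounded, (\ref{moments}) determines their joint distribution at any number of fields and energies. Also, the symmetry breaking matrix enters only through the traces (\ref{traces}). Frahm's observation that its form matters is thus made precise at all $M$: any hermitian perturbations of vanishing norm with the same limiting traces give the same statistics.

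As a simple example take $N_1=1$, $q=2$ and $v=0$. The rule (\ref{T}) gives $(M+1)\langle R\rangle=2$ and $(M+3)\langle R^2\rangle=4\langle R\rangle$, as it should for the COE. Hence $\rho=4(e^{-s}-e^{-3s})$, which is positive and saturates the integral bound.

For general parameters it is convenient to introduce, with $\Delta b=b_2-b_1$ and $\Delta\omega=\omega_2-\omega_1$,
\begin{align}
m_D&=\Tr(\Theta-V_1V_2^\dagger)\to i\Delta\omega+(1+\kappa^2)\Delta b^2,\nonumber\\
m_C&=\Tr(\Theta-V_1^TV_2^\dagger)\to i\Delta\omega+(b_1+b_2)^2+\kappa^2\Delta b^2,\\
m_E&=\Tr(\Theta-V_1^TV_2^*V_1V_2^\dagger)\to2i\Delta\omega+4\kappa^2\Delta b^2 .\nonumber
\end{align}
The first two are the diffuson and cooperon masses.

Finally we turn to the regime of Ref.~\cite{frahm}, where $N_1$, $b_p^2$ and $\omega_p$ are of order $M\gg1$. The terms of $c_j$ are then ordered by their degree in $N_1$ and the traces. Because $c_j$ is the same polynomial for every $n$, its two highest degrees can be read off from the ordinary diagrammatic expansion at $n\propto M$ \cite{diagrams}. The following calculation is perturbative in this usual sense, and the proof of (\ref{result}) does not depend on it.

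We write
\[
\langle S_{1,\mu\nu}S^*_{2,\mu'\nu'}\rangle=P_D\,\delta_{\mu\mu'}\delta_{\nu\nu'}+P_C\,\delta_{\mu\nu'}\delta_{\nu\mu'}
\]
and $R=N_1^2/M+\Tr\Lambda S\Lambda S^\dagger$, with the traceless matrix $\Lambda=\Pi_1-\Pi N_1/M$. The fourth cumulant of $S$ is a sum over permutations of four channel indices. Those producing $(\Tr\Lambda^2)^2$ have weight ${\cal O}(M^{-4})$, and those producing $\Tr\Lambda^4$ have weight at most ${\cal O}(M^{-3})$ \cite{diagrams}. All others vanish. Up to ${\cal O}(M^{-2})$ only pair contractions remain:
\begin{equation}
\label{wick}
C=\frac{N_1^2N_2^2}{M^2}\bigl(|P_D|^2+|P_C|^2\bigr)+\frac{2N_1N_2(N_1^3+N_2^3)}{M^4}\re P_DP_C^*+{\cal O}(M^{-2}).
\end{equation}

To find $P_D$, put $\Gamma=1-V_2^\dagger V_1$ and choose two channels $\mu\ne\nu$. We apply (\ref{variation}) with $X=e_ie_\mu^T$ to $(\Gamma G_1)_{i\nu}(G_2^\dagger)_{\nu\mu}$, sum over $i$, and use (\ref{ward}). This gives
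\begin{equation}
(M+m_D)P_D+\bigl\langle\Tr(\Gamma G_1V_1)\,(G_1)_{\mu\nu}(G_2^\dagger)_{\nu\mu}\bigr\rangle
+\bigl\langle[G_1^T\Gamma^T(1+V_1G_1)]_{\mu\nu}(G_2^\dagger)_{\nu\mu}\bigr\rangle=1 .
\end{equation}
The trace in the second term has zero mean, so that this term is a connected correlation of order $M^{-2}$. In the third term ladder diagrams suffice. They sum to
\[
\frac1{M+m_C}\left[1+\frac{\Tr\Gamma^TV_1V_2^\dagger}{M+m_D}\right],
\]
and $\Tr\Gamma^TV_1V_2^\dagger=m_E-m_D$. Therefore
\begin{equation}
\label{PD}
P_D=\frac1{M+m_D}-\frac{M+m_E}{(M+m_D)^2(M+m_C)}+{\cal O}(M^{-3}).
\end{equation}
The second term has the structure of a semiclassical two-encounter \cite{mueller}. Replacing $V_1$ by $V_1^T$ gives $P_C$, with $m_D$ and $m_C$ interchanged.

For equal leads and the two points $(\varphi,\eps)$ and $(\varphi+\Delta\varphi,\eps+\Delta\eps)$, Eqs.~(\ref{wick}) and (\ref{PD}) become
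\begin{align}
16\,C={}&|{\cal D}|^2+|{\cal C}|^2+2x\re\Bigl[|{\cal D}|^2({\cal D}-1)+|{\cal C}|^2({\cal C}-1)+{\cal D}{\cal C}^*\nonumber\\
\label{next}
&\qquad\qquad-\bigl(|{\cal D}|^2+|{\cal C}|^2\bigr){\cal D}{\cal C}\,\bigl(1+\kappa^2\Delta\varphi^2+2i\Delta\eps\bigr)\Bigr]+{\cal O}(x^2),
\end{align}
where
\[
{\cal D}^{-1}=1+\tfrac{1+\kappa^2}{4}\Delta\varphi^2+i\Delta\eps,\qquad
{\cal C}^{-1}=1+\bigl(\varphi+\tfrac12\Delta\varphi\bigr)^2+\tfrac{\kappa^2}{4}\Delta\varphi^2+i\Delta\eps .
\]
The first two terms are the result of Ref.~\cite{frahm}. The term of order $x$ extends the semiclassical corrections of Ref.~\cite{mueller} to two different fields. At $\varphi=\Delta\varphi=\Delta\eps=0$ it gives $C=(1-x)/8$, in agreement with the COE variance $M(M+2)^2/[8(M+1)^2(M+3)]$.

In summary, we have expressed the conductance autocorrelation function of a chaotic quantum dot, and all its higher correlation functions, as Laplace transforms of entire power series with explicitly computable coefficients. The formulas hold for any numbers of ideal channels and at arbitrary fluxes and energies in the crossover from orthogonal to unitary symmetry. They show that the expansion in the inverse channel number determines the exact statistics even for single-mode contacts.

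\begin{thebibliography}{99}
\bibitem{marcus} C. M. Marcus, A. J. Rimberg, R. M. Westervelt, P. F. Hopkins, and A. C. Gossard, Phys. Rev. Lett. {\bf 69}, 506 (1992).
\bibitem{keller} M. W. Keller, O. Millo, A. Mittal, D. E. Prober, and R. N. Sacks, Surf. Sci. {\bf 305}, 501 (1994).
\bibitem{chang} A. M. Chang, H. U. Baranger, L. N. Pfeiffer, and K. W. West, Phys. Rev. Lett. {\bf 73}, 2111 (1994).
\bibitem{bluemel} R. Bl\"umel and U. Smilansky, Phys. Rev. Lett. {\bf 60}, 477 (1988).
\bibitem{jalabert} R. A. Jalabert, H. U. Baranger, and A. D. Stone, Phys. Rev. Lett. {\bf 65}, 2442 (1990).
\bibitem{efetov} K. B. Efetov, Phys. Rev. Lett. {\bf 74}, 2299 (1995).
\bibitem{frahm} K. Frahm, Europhys. Lett. {\bf 30}, 457 (1995); cond-mat/9504104.
\bibitem{mueller} S. M\"uller, S. Heusler, P. Braun, and F. Haake, New J. Phys. {\bf 9}, 12 (2007); cond-mat/0610560.
\bibitem{saito} K. Saito and T. Nagao, arXiv:1003.5537.
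\bibitem{novaes} M. Novaes, arXiv:1607.03168; arXiv:2202.08609.
\bibitem{pluhar} Z. Pluha\v r, H. A. Weidenm\"uller, J. A. Zuk, C. H. Lewenkopf, and F. J. Wegner, Ann. Phys. (N.Y.) {\bf 243}, 1 (1995); cond-mat/9412061.
\bibitem{gluth} N. Gluth, A. Aldabag, and T. Guhr, arXiv:2609.37724.
\bibitem{pichard} K. Frahm and J.-L. Pichard, cond-mat/9504098.
\bibitem{rau} J. Rau, Phys. Rev. B {\bf 51}, 7734 (1995).
\bibitem{kumar} S. Kumar and A. Pandey, arXiv:1105.4353.
\bibitem{gossiaux} P.-B. Gossiaux, Z. Pluha\v r, and H. A. Weidenm\"uller, cond-mat/9803362.
\bibitem{pluhar2} Z. Pluha\v r and H. A. Weidenm\"uller, cond-mat/9809276.
\bibitem{brouwer} P. W. Brouwer, Phys. Rev. B {\bf 51}, 16878 (1995); cond-mat/9501025.
\bibitem{stub} P. W. Brouwer and M. B\"uttiker, Europhys. Lett. {\bf 37}, 441 (1997); P. W. Brouwer, J. N. H. J. Cremers, and B. I. Halperin, Phys. Rev. B {\bf 65}, 081302 (2002).
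\bibitem{collins} B. Collins and S. Matsumoto, arXiv:1701.04493.
\bibitem{friedman} W. A. Friedman and P. A. Mello, J. Phys. A {\bf 18}, 425 (1985).
\bibitem{faraut} J. Faraut and A. Kor\'anyi, J. Funct. Anal. {\bf 88}, 64 (1990).
\bibitem{matsumoto} S. Matsumoto, arXiv:1109.2409.
\bibitem{ransford} T. Ransford, {\it Potential Theory in the Complex Plane} (Cambridge University Press, 1995).
\bibitem{diagrams} P. W. Brouwer and C. W. J. Beenakker, J. Math. Phys. {\bf 37}, 4904 (1996); M. L. Polianski and P. W. Brouwer, J. Phys. A {\bf 36}, 3215 (2003).
\end{thebibliography}

\end{document}
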